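\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\T{\mathbb T}\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\pa{\partial}\def\e{\varepsilon}\def\o{\omega}\def\a{\alpha}\def\ii{\mathrm i}
\def\la{\langle}\def\ra{\rangle}\def\m{\mathfrak m}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cO{\mathcal O}
\def\cQ{\mathcal Q}\def\sA{\mathscr A}\def\sD{\mathscr D}
\def\bV{\mathbf V}\def\bU{\mathbf U}\def\bF{\mathbf F}\def\bG{\mathbf G}
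\def\bR{\mathbf R}\def\bc{\mathbf c}\def\bg{\mathbf g}\def\br{\mathbf r}\def\bd{\mathbf d}
\def\su{\mathsf u}\def\sw{\mathsf w}\def\sm{\mathsf m}
\def\TV{\mathrm{TV}}

\begin{document}

\title{\bf Generic non-uniqueness in mean field games\\ with a major player}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mean field game with a major player is known to be well posed on short horizons when the noise of the major player is fixed, and on long horizons when this noise is large and the data are monotone. For standard mean field games monotonicity alone suffices, and one would like a structural condition that plays the same role here. We prove that no condition which is stable under perturbation can do so. Every game on the torus with quadratic Hamiltonians and smooth costs can be perturbed, by an arbitrarily small amount in the $C^\infty$ topology, so that for small noise it has two closed-loop equilibria on an arbitrarily short horizon. Its master equations then have no classical solution on that horizon. These properties survive further small perturbations. Consequently, a generic smooth game is ill posed along a sequence of noise intensities and horizons that both tend to zero. The proof rests on a high frequency instability of the linearized master equations, which we carry through the points where the coupling degenerates, and on a gluing procedure that turns the instability into exact equilibria of a single game.
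\end{abstract}

\noindent{\bf Keywords.} Mean field games, major player, master equation, non-uniqueness, small noise.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 35Q89, 49N80, 35R25, 60H30, 91A16

\section{Introduction}

Consider a game between one major player, with state $y\in\T^{d_0}$, and a continuum of minor players, with states $x\in\T^d$ and distribution $\mu$. The values $V^0(t,y,\mu)$ and $V^1(t,y,x,\mu)$ of the two kinds of players are expected to solve the system of master equations
\begin{equation}\label{master}
\begin{aligned}
&\pa_tV^0+\tfrac{\sigma^2}{2}\Delta_yV^0-\tfrac12|\pa_yV^0|^2+\cM_{V^1}V^0+F^0=0,\\
&\pa_tV^1+\tfrac{\sigma^2}{2}\Delta_yV^1+\tfrac12\Delta_xV^1-\pa_yV^0\cdot\pa_yV^1-\tfrac12|\pa_xV^1|^2+\cM_{V^1}V^1+F^1=0,\\
&V^0(T,\cdot)=G^0,\qquad V^1(T,\cdot)=G^1,
\end{aligned}
\end{equation}
where $\sigma>0$ is the intensity of the noise of the major player and
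\[
\cM_{V^1}f:=\int_{\T^d}\Big[\tfrac12\,\mathrm{div}_z\pa_\mu f(z)-\pa_\mu f(z)\cdot\pa_xV^1(t,y,z,\mu)\Big]\mu(dz).
\]

Major players were brought into mean field games by Huang \cite{Huang}; see also Nourian-Caines \cite{NC} and Carmona-Zhu \cite{CZ}. The closed-loop problem \eqref{master} was formulated by Lasry-Lions \cite{LL} and Cardaliaguet-Cirant-Porretta \cite{CCP1}. For fixed $\sigma>0$ it is well posed in short time, by Cardaliaguet-Cirant-Porretta \cite{CCP2}. We refer to Meynard \cite{Meynard} and Mou-Zhang-Zhou \cite{MZZ} for further local results.

Without a major player, global well-posedness follows from Lasry-Lions monotonicity or from displacement monotonicity, see \cite{CDLL,CD,GMMZ}, and no lower bound on a common noise is required. Mou and Zhang \cite{MZ} observed that these conditions cannot apply to $V^0$, because $\mu$ is not the law of the state of the major player. This was their reason for studying extended mean field games, for which they built minimal and maximal solutions by order methods, and they pointed to the global well-posedness of \eqref{master} as an open problem. Two answers have been given since. Delarue and Mou \cite{DM} treat minor players with Lasry-Lions monotone costs, and Meynard \cite{Meynard} assumes a joint displacement monotonicity. In both works $\sigma$ must exceed a threshold. The question remains whether a well chosen condition on the costs can take the place of the noise.

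We show that no open condition can, not even on a short time interval. Theorem \ref{thm-dense} states that \emph{every} nonempty open set of smooth costs contains, for all small $\sigma$, an open set of games with two equilibria on a short horizon. Theorem \ref{thm-generic} deduces that a Baire generic game has multiple equilibria, and no classical solution of \eqref{master}, along a sequence of noise intensities and horizons tending to zero. There is no restriction on the dimensions, or on the sign or size of the coupling. This should be compared with a population facing an uncontrolled factor $y$. There the usual contraction argument gives uniqueness on a time interval that does not depend on $\sigma$.

The mechanism is a feedback loop. A perturbation $u$ of $V^0$ changes the drift of the major player by $-\pa_yu$. The minor players anticipate this and move, and their motion changes the value of the major player. For $\sigma=0$ the loop is governed, to leading order, by
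\begin{equation}\label{loop}
D^2u=\bc\cdot\pa_yu,\qquad \bc:=\int_{\T^d}\pa_y\pa_xV^1(t,y,z,\mu)\,\pa_\mu V^0(t,y,\mu,z)\,\mu(dz),
\end{equation}
where $D$ is the derivative along the equilibrium flow. A wave of frequency $\xi$ in $y$ grows backward in time at the rate $|\bc\cdot\xi/2|^{1/2}$, whatever the sign of $\bc\cdot\xi$. Hence two games whose costs are extremely close can have solutions that are much further apart.

To deduce non-uniqueness we merge these two games into one. We arrange that the population records, in a high Fourier mode of its distribution, which of the two solutions is being played, and we let the costs depend on that record. There are two difficulties. First, the noise can take the major player anywhere, so the record has to be written along \emph{every} path. The instability is thus needed at every $y$, including the zeros of $\bc$, which in general cannot be removed by a perturbation. There \eqref{loop} is replaced by a third order equation of Airy type. Second, the device that writes the record later erases it, so the record must be copied to a second Fourier mode.

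Several ideas come from earlier work. Bressan and Shen \cite{BS} showed that the Hamilton-Jacobi system of a deterministic nonzero-sum game can be ill posed through a loss of hyperbolicity. The growth rate $|\xi|^{1/2}$ is the one found by G\'erard-Varet and Dormy \cite{GD} for the Prandtl equation. The use of high order approximate solutions to obtain nonlinear instability is due to Grenier \cite{Grenier}; see also M\'etivier \cite{Metivier}. Choosing the solutions first and reading off the data, in order to turn an instability into non-uniqueness, is in the spirit of Vishik's method as used by Albritton-Bru\'e-Colombo \cite{ABC}. Section \ref{sec-stab} follows the weak formulation and the BMO approach of \cite{DM}.

Section \ref{sec-setting} describes the game and states the results. Section \ref{sec-stab} relates classical solutions to equilibria. Section \ref{sec-lin} studies the linearized system, and Section \ref{sec-approx} constructs two approximate solutions. They are glued in Section \ref{sec-proof}, where the main theorems are proved.

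\section{The setting and the main results}\label{sec-setting}

Fix $T>0$ and $d_0,d\ge1$, and let $\T=\R/2\pi\mathbb Z$. We denote by $\m$ the uniform probability measure on $\T^d$ and by $P_r=e^{r\Delta_x/2}$ the heat semigroup. We write $\la f,\mu\ra=\int f\,d\mu$ and, for vector fields, $\la f,g\ra_\mu=\int f(z)\cdot g(z)\mu(dz)$. The degree of a trigonometric polynomial in $x$ is the largest maximum norm of its frequencies. Throughout, $\chi:\R\to[0,1]$ is a smooth function equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.

The Lions derivative $\pa_\mu f=\pa_z\frac{\delta f}{\delta\mu}$ depends on an additional variable $z\in\T^d$. A derivative of order $k$ is a composition of $k$ operations among $\pa_t$, $\pa_y$, $\pa_x$, $\pa_\mu$ and the derivatives in the additional variables. We say that $f\in\cC^k$ if all derivatives of order at most $k$ exist and are continuous, and $\|f\|_k$ is the largest of their supremum norms. Smooth means $\cC^k$ for all $k$. Smooth functions are stable under products and under $f\mapsto\int f(z,\mu)\mu(dz)$. We use the chain rule along flows of measures freely; see \cite{CDLL,CD}.

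The data are $\cD=(\bF,\bG)$, where $\bF=(F^0(t,y,\mu),F^1(t,y,x,\mu))$ and $\bG=(G^0(y,\mu),G^1(y,x,\mu))$. Let $\sD$ be the Fr\'echet space of smooth data. We abbreviate \eqref{master} as
\[
\cE_\sigma(\bV)+\bF=0,\qquad \bV(T)=\bG,\qquad \bV=(V^0,V^1).
\]
A \emph{classical solution} is a solution of class $\cC^2$.

\subsection{The game}

Fix an initial condition $(t_0,y_0,\mu_0)$ and put $\tau=T-t_0$. Let $Y$ be the canonical process on $C([t_0,T];\R^{d_0})$, and let $\P$ be the law of $y_0+\sigma(B_t-B_{t_0})$ for a Brownian motion $B$.

A strategy of a minor player is a bounded progressively measurable field $\a_t(x)\in\R^d$, that is, a feedback on his own state and on the past of $Y$. Along each path of $Y$, the law $\nu^\a$ of his state solves
\begin{equation}\label{FP}
\pa_t\nu_t=\tfrac12\Delta_x\nu_t-\mathrm{div}_x(\a_t\nu_t),
\end{equation}
with $\nu_{t_0}=\mu_0$. A strategy of the major player is a law $\Q$ with finite relative entropy $\mathcal H(\Q|\P)$. Under such a law $dY_t=\a^0_tdt+\sigma dB^\Q_t$, and $\frac12\E^\Q\int_{t_0}^T|\a^0_t|^2dt=\sigma^2\mathcal H(\Q|\P)$; see F\"ollmer \cite{Follmer}. Given an adapted flow $\nu$, the costs are
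\begin{align*}
J^0(\Q;\nu)&:=\sigma^2\mathcal H(\Q|\P)+\E^\Q[\Xi(\nu)],\qquad \Xi(\nu):=G^0(Y_T,\nu_T)+\int_{t_0}^TF^0(t,Y_t,\nu_t)dt,\\
J^1(\a;\Q,\nu)&:=\E^\Q\Big[\la G^1(Y_T,\cdot,\nu_T),\nu^\a_T\ra+\int_{t_0}^T\big\la\tfrac12|\a_t|^2+F^1(t,Y_t,\cdot,\nu_t),\nu^\a_t\big\ra dt\Big].
\end{align*}

\begin{defn}\label{def-eq}
A pair $(\Q,\a)$ is an \emph{equilibrium} at $(t_0,y_0,\mu_0)$ if, with $\nu=\nu^\a$, the law $\Q$ minimizes $J^0(\cdot\,;\nu)$ and $\a$ minimizes $J^1(\cdot\,;\Q,\nu)$.
\end{defn}

This is the closed-loop notion: when the major player deviates, the minor players keep their feedback, and so the population reacts to the new path. Note that whether $(\Q,\a)$ is an equilibrium depends only on the values of the data along $(t,Y_t,\nu_t)$.

\subsection{The main results}

\begin{thm}\label{thm-dense}
Let $\cO\subset\sD$ be open and nonempty, and let $\delta>0$. There exist $t_0\in(T-\delta,T)$ and $\sigma_0>0$ with the following property. For each $\sigma\in(0,\sigma_0]$ there is a nonempty open set $\cO_\sigma\subset\cO$ such that, for all data in $\cO_\sigma$:

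\noindent{\rm(i)} for every $y_0$ the game has two equilibria at $(t_0,y_0,\m)$, whose terminal distributions $\nu_T$ differ almost surely;

\noindent{\rm(ii)} the system \eqref{master} has no classical solution on $[t_0,T]$.
\end{thm}

\begin{thm}\label{thm-generic}
There is a dense $G_\delta$ subset of $\sD$ such that, for all data in this subset, there exist $\sigma_n\to0$ and $t_n\to T$ for which {\rm(i)} and {\rm(ii)} hold with $(\sigma,t_0)=(\sigma_n,t_n)$.
\end{thm}

\begin{rem}
(i) The set $\cO_\sigma$ is built around a game whose two equilibria are given by smooth Markov feedbacks for all players. So the non-uniqueness is not caused by the path dependence allowed in Definition \ref{def-eq}.

\noindent(ii) Since \eqref{master} is well posed in short time for fixed $\sigma$, the noise has to tend to zero together with the horizon in Theorem \ref{thm-generic}.

\noindent(iii) Theorem \ref{thm-dense} applies to every neighborhood of a monotone game. We do not claim that the perturbed costs are still monotone, nor that the two equilibria are far apart. The proof is given for quadratic Hamiltonians only.
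\end{rem}

\subsection{Some preliminary estimates}

\begin{lem}\label{lem-FP}
Let $\varrho,\varrho'$ be signed measure solutions of \eqref{FP} on $[t_0,T]$, with drifts $\a,\a'$ bounded by $L$, and with the same initial value of total variation at most $1$.

\noindent{\rm(i)} We have
\[
\|\varrho_t-\varrho'_t\|_\TV\le C\int_{t_0}^t(t-r)^{-1/2}\big(\|\varrho_r-\varrho'_r\|_\TV+\|\a_r-\a'_r\|_\infty\big)dr .
\]
{\rm(ii)} Assume each $\a_t$ is a trigonometric polynomial of degree at most $n$, and let $j\in\mathbb Z^d$. Then $|\hat\varrho_t(j)-\hat\varrho_{t_0}(j)|\le C\tau$. If $\hat\varrho_{t_0}$ vanishes at all frequencies within distance $Jn$ of $j$, then $|\hat\varrho_t(j)|\le C\tau^J$. Here $C$ depends on $L,n,j,J$.
\end{lem}

\begin{proof}
(i) follows from Duhamel's formula and the bound $\|\pa_xP_rf\|_\infty\le Cr^{-1/2}\|f\|_\infty$. For (ii), note that $\|\varrho_t\|_\TV\le1$ and
\[
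\frac{d}{dt}\hat\varrho_t(j)=-\tfrac12|j|^2\hat\varrho_t(j)-\ii\sum_{|j'|_\infty\le n}j\cdot\hat\a_t(j')\,\hat\varrho_t(j-j'),
\]
and argue by induction on $J$.
\end{proof}

\begin{lem}\label{lem-interp}
For each $m$ there is $\vartheta>0$ such that $\|f\|_m\le C\tau^{-m}\|f\|_0^\vartheta\|f\|_{m+1}^{1-\vartheta}$ for all smooth $f$ on $[t_0,T]$, provided $\tau\le1$.
\end{lem}

\begin{proof}
Apply Landau's inequality on lines in the finite dimensional variables, on the segments $r\mapsto(1-r)\mu+r\delta_z$, and then in $z$. This gives $\|f\|_1\le C\tau^{-1}\|f\|_0^{1/4}\|f\|_2^{3/4}$. Now iterate.
\end{proof}

\section{Classical solutions and equilibria}\label{sec-stab}

In this section $\sigma>0$ is fixed and constants may depend on it. We write $\E_t$ for the conditional expectation under $\Q$ given the past of $Y$.

Given $\nu$, Gibbs' variational principle shows that the unique best response of the major player is
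\begin{equation}\label{Gibbs}
d\Q/d\P\ \propto\ \exp\big(-\Xi(\nu)/\sigma^2\big).
\end{equation}
For the minor players, write $F^1_t=F^1(t,Y_t,\cdot,\nu_t)$ and $G^1_T=G^1(Y_T,\cdot,\nu_T)$, and consider
\begin{equation}\label{HJ}
v_t=\E_t\Big[P_{T-t}G^1_T+\int_t^TP_{r-t}\big(F^1_r-\tfrac12|\pa_xv_r|^2\big)dr\Big].
\end{equation}

\begin{lem}\label{lem-BR}
If \eqref{HJ} has a bounded $C^1(\T^d)$-valued solution, then $-\pa_xv$ is the unique best response of the minor players, up to null sets. Such a solution exists if $\tau\le\tau_1$, where $\tau_1>0$ depends only on a bound for $\|\cD\|_1$.
\end{lem}

\begin{proof}
Existence follows by contraction from the gradient bound for $P_r$. Let $\tilde v_t$ be the expression inside the expectation in \eqref{HJ}. For any strategy $\a$, pathwise duality with \eqref{FP} gives
\[
\la G^1_T,\nu^\a_T\ra+\int_{t_0}^T\la F^1_t-\tfrac12|\pa_xv_t|^2,\nu^\a_t\ra dt=\la\tilde v_{t_0},\mu_0\ra+\int_{t_0}^T\la\a_t\cdot\pa_x\tilde v_t,\nu^\a_t\ra dt.
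\]
Since $\a$ and $\nu^\a$ are adapted, $J^1(\a;\Q,\nu)=\la v_{t_0},\mu_0\ra+\frac12\E^\Q\int_{t_0}^T\la|\a_t+\pa_xv_t|^2,\nu^\a_t\ra dt$. Finally, $\nu^\a_t$ has a positive density for $t>t_0$.
\end{proof}

\begin{prop}\label{prop-stab}
Let $\bV$ be a classical solution on $[t_0,T]$ for the data $\cD$, with $\tau\le\tau_1$.

\noindent{\rm(i)} There is exactly one equilibrium $(\Q,\a)$ at each $(t_0,y_0,\mu_0)$. It is given by the feedbacks $-\pa_yV^0$ and $-\pa_xV^1$.

\noindent{\rm(ii)} Assume that $\bV$ is smooth, and let $\eta_0>0$. If $\|\cD'-\cD\|_3$ is small enough, then at each $(t_0,y_0,\mu_0)$ the game $\cD'$ has an equilibrium $(\Q',\a')$ with $|\a'-\a|\le\eta_0$ and $\|\nu^{\a'}_t-\nu^\a_t\|_\TV\le\eta_0$ for all $t$.
\end{prop}

\begin{proof}
\emph{Step 1.} For the moment let $\bV\in\cC^2$ be any pair with $\bV(T)=\bG$, and let $\br=(r^0,r^1):=\cE_\sigma(\bV)+\bF$. All functions are evaluated along $(t,Y_t,\nu_t)$. Write a strategy as $\a=-\pa_xV^1-p$. By Lemma \ref{lem-FP}(i), each bounded progressively measurable $p$ determines a unique flow $\nu$. Let $\bar\P$ be the law under which $Y$ has the drift $\bar\a=-\pa_yV^0$, and put $g=r^0-\la\pa_\mu V^0,p\ra_{\nu}$. It\^o's formula for $V^0$ turns \eqref{Gibbs} into
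\[
d\Q/d\bar\P\ \propto\ \exp\Big(-\sigma^{-2}\int_{t_0}^Tg_t\,dt\Big).
\]
Denote the drift of $Y$ under $\Q$ by $\bar\a+\zeta$. An exponential tilt by a function $f$ has relative entropy at most $\frac12\|f\|_\infty^2$. Applied conditionally, this gives
\begin{equation}\label{BMO}
\E_t\int_t^T|\zeta_r|^2dr\le\sigma^{-2}\Big\|\int_t^T|g_r|dr\Big\|_\infty^2.
\end{equation}
Define $\Psi(p):=\pa_xw$, where
\begin{equation}\label{w}
w_t:=\E_t\int_t^TP_{r-t}\Big[r^1+\zeta\cdot\pa_yV^1-\la\pa_\mu V^1,p\ra_\nu-\pa_xV^1\cdot p-\tfrac12|p|^2\Big]_rdr.
\end{equation}
By It\^o's formula for $V^1$, a process $v$ solves \eqref{HJ} if and only if $v-V^1$ equals the right side of \eqref{w} with $p$ replaced by $\pa_x(v-V^1)$ in the last two terms. By Lemma \ref{lem-BR}, every fixed point of $\Psi$ is therefore an equilibrium, and the converse holds when $\tau\le\tau_1$.

\emph{Step 2.} Let $\|p\|_\beta$ be the essential supremum of $e^{\beta(t-t_0)}|p_t(x)|$, for $\beta\ge1$. From \eqref{BMO} we get
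\[
\E_t\int_t^T|\zeta_r|dr\le C\beta^{-1}e^{-\beta(t-t_0)}\big(\|p\|_\beta+e^{\beta\tau}\|\br\|_0\big).
\]
We estimate the term $\zeta\cdot\pa_yV^1$ in \eqref{w} by differentiating $\pa_yV^1$ in $x$, and the other terms by the gradient bound for $P_r$. This yields
\begin{equation}\label{Psi}
\|\Psi(p)\|_\beta\le C\beta^{-1/2}\big(\|p\|_\beta+e^{\beta\tau}\|\br\|_0\big),
\end{equation}
where $C$ depends on $\|p\|_\infty$ but not on $\beta$. If $\br=0$, taking $\beta$ large shows that $p=0$ is the only fixed point. This proves (i).

\emph{Step 3.} For (ii), apply Step 1 to the data $\cD'$ and the pair $\bV+\bG'-\bG$. Its residual $\br$ is small in $\cC^1$. We shall choose $\beta$ large, then $\eta\le1$ small, and then require $e^{\beta\tau}\|\br\|_1\le\eta$. By \eqref{Psi}, $\Psi$ preserves the ball $\|p\|_\beta\le\eta$.

Let $p,p'$ belong to this ball. Put $\Lambda=\|p-p'\|_\beta$, and mark with a prime the objects attached to $p'$. Lemma \ref{lem-FP}(i) gives $\|\nu_t-\nu'_t\|_\TV\le C\Lambda$. Hence, using \eqref{Gibbs} for the last bound,
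\[
|\bar\a-\bar\a'|\le C\Lambda,\qquad|g_t-g'_t|\le C\big(e^{-\beta(t-t_0)}+\eta\big)\Lambda,\qquad|d\Q/d\Q'-1|\le C\Lambda.
\]
The process $u_t=-\sigma^2\log\E^{\bar\P}_t\exp(-\sigma^{-2}\int_t^Tg_rdr)$ satisfies $du=(\frac12|\zeta|^2-g)dt-\zeta\cdot(dY-\bar\a\,dt)$ and $u_T=0$. Consequently
\[
d(u-u')=-\Big[g-g'+\tfrac12|\zeta-\zeta'|^2-\zeta'\cdot(\bar\a-\bar\a')\Big]dt-\sigma(\zeta-\zeta')\cdot dB^\Q.
\]
Let $E_t=\sup_{r\ge t}\|\E_r\int_r^T|\zeta-\zeta'|^2\|_\infty$. Then $E_t\le C\eta^2$ by \eqref{BMO}, and $\E_t(\int_t^T|\zeta-\zeta'|^2)^2\le2E_t^2$ by Fubini's theorem. Taking conditional variances in the last display, we obtain
\[
\sigma^2E_t\le C\big(\beta^{-1}e^{-\beta(t-t_0)}+\eta\big)^2\Lambda^2+CE_t^2.
\]
For small $\eta$ the last term is absorbed. Now compare the two expressions \eqref{w}. Changing $\Q$ or $\nu$ costs at most $C\eta\Lambda$, because every term in the bracket contains one of $\br$, $\zeta$, $p$. Changing $\zeta$ or $p$ is estimated as in Step 2. Thus
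\[
\|\Psi(p)-\Psi(p')\|_\beta\le C\big(\beta^{-1/2}+\eta e^{\beta\tau}\big)\Lambda,
\]
and $\Psi$ is a contraction. Its fixed point has the stated properties by Lemma \ref{lem-FP}(i). None of the constants depends on $(y_0,\mu_0)$.
\end{proof}

\section{The linearized system}\label{sec-lin}

In this section and the next we take $\sigma=0$. Fix $\cD\in\sD$ and an integer $k\ge3$. After a Fourier truncation, which is small in $\cC^k$, we may assume that $F^1$ and $G^1$ are trigonometric polynomials in $x$.

\subsection{The coupling vector}

The operator $\cE_0$ is $\pa_t$ plus terms without time derivatives. We can therefore compute recursively a polynomial $\bar\bV$ in $T-t$, with smooth coefficients, such that
\begin{equation}\label{back}
\bar\bV(T)=\bG,\qquad \cE_0(\bar\bV)+\bF\ \text{ vanishes to order $2k+1$ at $t=T$.}
\end{equation}
The component $\bar V^1$ is a trigonometric polynomial in $x$, of degree $\bar n$ say. For $\bU=(u,w)$ we have
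\[
\cE_0(\bar\bV+\bU)=\cE_0(\bar\bV)+\cL\bU+\cQ(\bU,\bU),
\]
where $\cQ$ is symmetric and bilinear, and
\begin{align*}
\cL\bU&=\big(Du-\ell w,\ \ Dw+\cB w-\pa_y\bar V^1\cdot\pa_yu\big),\\
\cQ(\bU,\bU)&=-\big(\tfrac12|\pa_yu|^2+\la\pa_\mu u,\pa_xw\ra_\mu,\ \ \pa_yu\cdot\pa_yw+\tfrac12|\pa_xw|^2+\la\pa_\mu w,\pa_xw\ra_\mu\big),\\
D&=\pa_t-\pa_y\bar V^0\cdot\pa_y+\cM_{\bar V^1},\qquad \ell w=\la\pa_\mu\bar V^0,\pa_xw\ra_\mu,\\
\cB w&=\tfrac12\Delta_xw-\pa_x\bar V^1\cdot\pa_xw-\la\pa_\mu\bar V^1,\pa_xw\ra_\mu.
\end{align*}
The operator $D$ obeys the Leibniz rule and the first order chain rule. It is the derivative along the \emph{characteristics} $(Y_t,\nu_t)$, where $\dot Y=-\pa_y\bar V^0$ and $\nu$ solves \eqref{FP} with the drift $-\pa_x\bar V^1$. Put
\[
\bc=(c_1,\dots,c_{d_0}):=\ell(\pa_y\bar V^1),\qquad\dot\bc:=D\bc.
\]

\begin{lem}\label{lem-nondeg}
After an arbitrarily small perturbation of $\cD$, which keeps $F^1$ and $G^1$ polynomial in $x$, there is $c_*>0$ such that
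\begin{equation}\label{nondeg}
|\dot c_1(t,y,\m)|\ge2c_*\quad\text{whenever}\quad|\bc(t,y,\m)|+|T-t|\le c_*.
\end{equation}
\end{lem}

\begin{proof}
Let $n_0$ be the degree of $G^1$. Add $\eta\sum_{i=1}^{d_0}\cos((n_0+i)x_1-y_i)$ to $G^1$, with $\eta>0$ small, and set $\Phi_i=\int\sin((n_0+i)z_1-y_i)\mu(dz)$. For the new $G^1$,
\[
\la\pa_\mu\Phi_i,\pa_x\pa_{y_j}G^1\ra_\m=\tfrac12\eta(n_0+i)^2\delta_{ij}.
\]
Adding a small combination of the $\Phi_i$ to $G^0$ thus translates $\bc(T,\cdot,\m)$ by an arbitrary small constant vector. By Sard's theorem we can arrange that $\bc(T,\cdot,\m)$ has finitely many zeros.

The cost $F^0$ does not enter $\bc(T)$. It enters $\dot c_1(T)$ only through the term $-\la\pa_\mu F^0,\pa_x\pa_{y_1}G^1\ra_\mu$. Adding a small multiple of $\Phi_1$ to $F^0$ therefore shifts $\dot c_1(T,\cdot,\m)$ by a constant, and makes it nonzero at those zeros. We conclude by compactness.
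\end{proof}

From now on we assume \eqref{nondeg}. The operator $\ell':=D\ell-\ell D-\ell\cB$ involves no derivative of its argument in $(t,y,\mu)$. Indeed, with $K=\pa_\mu\bar V^0$,
\[
(D\ell-\ell D)w=\int\Big[DK\cdot\pa_zw+\big(\tfrac12\Delta_z-\pa_x\bar V^1(z)\cdot\pa_z\big)(K\cdot\pa_zw)\Big]\mu(dz).
\]
Applying $D$ to the first equation of $\cL\bU=\bg=(g^0,g^1)$ and using the second one, we are led to
\begin{equation}\label{second}
D^2u-\bc\cdot\pa_yu-\ell'w=Dg^0+\ell g^1,\qquad Dw+\cB w-\pa_y\bar V^1\cdot\pa_yu=g^1.
\end{equation}

\subsection{A class of oscillating functions}

Let $t_0=T-\tau$, where $1/\tau$ is a large integer. The symbols $O$ and $o$ refer to $\tau\to0$, and constants do not depend on $\tau$. We use $d_0+1$ layers. Layer $0$ covers the points where $\bc$ almost vanishes, and layer $l\ge1$ covers those where $c_l$ does not. Each layer has a time unit $\e_l$, a frequency $\xi_l$ and a loss parameter $\o_l$:
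\[
\e_0=\tau^2,\quad\xi_0=\e_0^{-3},\quad\o_0=1;\qquad\o_l=\e_{l-1}^3,\quad\e_l=\o_l^{20},\quad\xi_l=\e_l^{-2}\quad(1\le l\le d_0).
\]
Every smooth $f(y,\mu)$ has an extension $f^\sharp$, cubic in $t-t_0$, such that $f^\sharp(t_0)=f$ and $Df^\sharp$ is divisible by $(t-t_0)^3$. Define the phases $S_0=y_1^\sharp$ and $S_l=y_l^\sharp$, and let $\bc^\sharp$ be the extension of $\bc(t_0,\cdot)$. Since $\bc-\bc^\sharp$ vanishes at $t_0$,
\begin{equation}\label{cexp}
\bc=\bc^\sharp+(t-t_0)\dot\bc(t_0,\cdot)+(t-t_0)^2\bc_2,
\end{equation}
where $\bc_2$ is a polynomial in $t$ with uniformly smooth coefficients.

Let $\sA_l$ be the set of families, indexed by $\tau$, of real functions on $\{t\ge t_0\}$ of the form
\[
f=\sum_{|j|\le j_0}e^{\ii j\xi_lS_l}f_j(s,a,y,x,\mu),\qquad s=\frac{t-t_0}{\e_l},\quad a=\frac{\bc^\sharp}{\e_0},
\]
whose amplitudes $f_j$ satisfy the following conditions.
\begin{itemize}
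\item[(A1)] They are trigonometric polynomials in $x$. Their degree and $j_0$ do not depend on $\tau$.
\item[(A2)] For every $\beta<1$, each derivative of order $m$ in $(s,a,y,x,\mu)$ is $O(\o_l^{-m}e^{-\beta\o_ls})$.
\item[(A3)] If $l=0$, they vanish unless $|a|\le2$ and $|\dot c_1(t_0,y,\mu)|\ge c_*$. If $l\ge1$, they do not depend on $a$ and vanish unless $|c_l(t_0,y,\mu)|\ge\o_l$.
\end{itemize}
Multiplication by $s$ costs a factor $\o_l^{-1}$ in (A2). Put $\sA=\sA_0+\dots+\sA_{d_0}$. We use the same notation for pairs of functions.

A derivative of order $m$ of an element of $\sA_l$, in the original variables, is $O(\e_l^{-3m})$. For $l<l'$ we have $\e_l^{-3}\le\o_{l'}^{-1}$, so that this element can be absorbed in the amplitudes of $\sA_{l'}$. Hence $\sA$ is stable under products. Moreover, there is an integer $N$, depending only on $d_0$, such that on $[t_0,T]$
\begin{equation}\label{class}
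\|f\|_m=O(\tau^{-Nm})\ \text{ for }f\in\sA,\qquad\cL\sA\subset\tau^{-N}\sA,\qquad\cQ(\sA,\sA)\subset\tau^{-N}\sA.
\end{equation}
At $t=T$ we have $\o_ls\ge1/\tau$. So all derivatives of an element of $\sA$ are smaller there than any power of $\tau$. We shall enlarge $N$ twice below, in a way that depends only on $d_0$.

\subsection{Solving the linearized system}

We start with the model equation for layer $0$.

\begin{lem}\label{lem-Airy}
Let $j\ne0$ be an integer, and let $(a_1,\gamma,\kappa)$ range over a compact subset of $\R\times(\R\setminus\{0\})\times\R$. Call a function of $s\ge0$ and of the parameters admissible if all its derivatives are $O(e^{-\beta s})$ for every $\beta<1$. Consider
\begin{equation}\label{Airy}
\su''=\ii j(a_1+\gamma s)\su-\ii j\kappa\int_s^\infty\su(s')ds'+f.
\end{equation}
There is a linear solution operator $f\mapsto\su$ that preserves admissibility. For $j=1$ and $f=0$ there is an admissible solution $\sm$ such that $\int_1^2|\mathrm{Re}(e^{\ii\vartheta}\sm)|^2ds\ge c>0$ for all $\vartheta\in\R$ and all parameters.
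\end{lem}

\begin{proof}
For $s\ge1$ put $X=(\su,\ s^{-1/2}\su',\ s^{-1/4}\int_s^\infty\su)$. Then \eqref{Airy} becomes
\[
X'=s^{1/2}AX+B(s)X+(0,s^{-1/2}f,0),\qquad AX=(X_2,\ii j\gamma X_1,0),\qquad B(s)=O(s^{-1/4}).
\]
The eigenvalues of $A$ are $\lambda,-\lambda,0$, where $\lambda^2=\ii j\gamma$ and $\mathrm{Re}\,\lambda$ is positive and bounded away from zero.

Work on $[s_1,\infty)$ and first omit $B$. Integrate the component of eigenvalue $-\lambda$ forward from a prescribed value at $s_1$, and the other two components backward from infinity. For large $s_1$, this solution operator is bounded in the norm $\sup e^{\beta s}|X|$, uniformly in $s_1$ and in $\beta\in[\frac12,1)$. The term $B$ is then restored by a Neumann series, if $s_1$ is large enough. Derivatives in $s$ and in the parameters produce only powers of $s$, which are absorbed by decreasing $\beta$. We extend the solution to $[0,s_1]$ by viewing \eqref{Airy} as a third order differential equation for $\int_s^\infty\su$. The prescribed value $0$ gives the solution operator, and the value $1$ with $f=0$ gives a nonzero solution $\sm$.

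Suppose that $\mathrm{Re}(e^{\ii\vartheta}\sm)=0$ on $[1,2]$. As $\sm$ is analytic, $\ii e^{\ii\vartheta}\sm$ is then a real solution on $[0,\infty)$. For a real solution the left side of \eqref{Airy} is real and the right side is imaginary. Hence $\sm''=0$, which is impossible for a nonzero decaying function. The uniform bound follows by compactness.
\end{proof}

\begin{lem}\label{lem-inverse}
For every $\bg\in\sA$ and every $M$ there is $\bU\in\tau^{-N}\sA$ such that $\|\cL\bU-\bg\|_0=O(\tau^M)$ on $[t_0,T]$.
\end{lem}

\begin{proof}
It suffices to solve \eqref{second} with errors $e^0,e^1$ in $\tau^{M'}\sA$, for $M'$ large. Indeed, then $D(Du-\ell w-g^0)=e^0-\ell e^1$. The function $Du-\ell w-g^0$ is negligible at $t=T$, so it is $O(\tau^M)$ by integration along the characteristics.

By linearity we may treat one layer $l$ and one harmonic $j$ at a time, and take real parts at the end. We drop the index $l$ from $\e,\xi,\o,S$ and look for
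\[
u=e^{\ii j\xi S}\su,\qquad w=\xi\e\,e^{\ii j\xi S}\sw.
\]
On amplitudes, the derivatives act as
\begin{align*}
\e D&\ \longrightarrow\ \pa_s+\e(D-\pa_t)+\ii j\e\xi\,DS+\e\e_0^{-1}D\bc^\sharp\cdot\pa_a,\\
\xi^{-1}\pa_y&\ \longrightarrow\ \ii j\,\pa_yS+\xi^{-1}\big(\pa_y+\e_0^{-1}\pa_y\bc^\sharp\cdot\pa_a\big).
\end{align*}
Here $DS$ and $D\bc^\sharp$ contain the factor $(\e s)^3$, and $\pa_yS$ differs from a coordinate vector by a multiple of $\e s$. For $l=0$, \eqref{cexp} allows us to write $\bc=\e(a+s\dot\bc(t_0)+\e s^2\bc_2)$.

Multiply the two equations in \eqref{second} by $\e^2$ and by $\xi^{-1}$ respectively. Their left sides become $(\cK_0+\cK_1)(\su,\sw)$, with
\[
\cK_0(\su,\sw)=\begin{cases}
\big(\su''-\ii j(a_1+\dot c_1s)\su-\ell'\sw,\ \ \sw'-\ii jq\su\big),&l=0,\\[2pt]
\big(\su''-\ii jc_l\su,\ \ \sw'-\ii jq\su\big),&l\ge1.
\end{cases}
\]
Here $q=\pa_{y_1}\bar V^1$ if $l=0$ and $q=\pa_{y_l}\bar V^1$ otherwise. All coefficients of $\cK_0$, including those of $\ell'$, are frozen at $t=t_0$. The term $\ell'\sw$ carries the factor $\xi\e^3$, which equals $1$ for $l=0$ and $\e$ otherwise. The remainder $\cK_1$ preserves (A1) and (A3), and it multiplies the bounds in (A2) by at most $C\e\o^{-4}$.

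The operator $\cK_0$ has a right inverse that preserves (A1) and (A3) and loses at most a factor $\o^{-3}$ in (A2). To see this, solve the second equation for $\sw$ by integration from $s=\infty$, and the first one for $\su$ as follows.
\begin{itemize}
\item If $j=0$, integrate twice from infinity.
\item If $j\ne0$ and $l=0$, substitute the formula for $\sw$. This gives \eqref{Airy} with $\gamma=\dot c_1$ and $\kappa=\ell'q$, and Lemma \ref{lem-Airy} applies.
\item If $j\ne0$ and $l\ge1$, use the kernel $-(2\lambda)^{-1}e^{-\lambda|s-s'|}$ on $[0,\infty)$, where $\lambda^2=\ii jc_l$. By (A3) we have $\mathrm{Re}\,\lambda\ge\sqrt{\o/2}\ge2\o$. The kernel loses a factor $\o^{-1}$, and each of its derivatives in $(y,\mu)$ costs another such factor.
\end{itemize}
Thus $\cK_1\cK_0^{-1}$ gains a factor $\e\o^{-7}\le\e^{1/2}$. A finite Neumann series reaches any prescribed accuracy. The total loss is a power of $\tau$ that depends only on $d_0$, and we include it in $N$.
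\end{proof}

\subsection{A growing solution}

The next lemma provides a solution that is negligible at time $T$ and is visible along every characteristic issued from time $t_0$ and the measure $\m$.

\begin{lem}\label{lem-mode}
For every $M$ there is $\bU_*=(u_*,w_*)\in\tau^{-N}\sA$ such that $\|\cL\bU_*\|_0=O(\tau^M)$,
\begin{equation}\label{small}
(t-t_0)\big(|u_*|+|\pa_\mu u_*|\big)=O(1),\qquad\int_{t_0}^T\|\pa_xw_*(t)\|_0\,dt=o(1),
\end{equation}
and, along the characteristic issued from any point $(t_0,y,\m)$,
\begin{equation}\label{I}
I(y):=\int_{t_0}^T(t-t_0)\,|\pa_yu_*(t,Y_t,\nu_t)|^2dt\ \ge\ c>0.
\end{equation}
\end{lem}

\begin{proof}
Define the cutoffs
\[
\chi_0=\chi(|a|)\big(1-\chi(\dot c_1(t_0,y,\mu)/c_*)\big),\qquad\chi_l=1-\chi\big(c_l(t_0,y,\mu)/\o_l\big)\quad(l\ge1).
\]
Let $\sm_0$ be the solution $\sm$ of Lemma \ref{lem-Airy}, with $\gamma=\dot c_1$ and $\kappa=\ell'q$ as above. For $l\ge1$ let $\sm_l=e^{-\lambda s}$, where $\lambda^2=\ii c_l(t_0,y,\mu)$ and $\mathrm{Re}\,\lambda>0$. For $j=1$, the pair $(\chi_l\sm_l,\,-\ii q\int_s^\infty\chi_l\sm_l)$ lies in the kernel of $\cK_0$.

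Correct this pair by the Neumann series of Lemma \ref{lem-inverse}. The result $(\su_l,\sw_l)$ solves the homogeneous system to the required accuracy. In the sense of (A2), $\su_l=\chi_l\sm_l+O(\e_l^{1/2})$ and $\sw_l=O(\o_l^{-1})$. Put
\[
u_*=\sum_{l=0}^{d_0}\frac1{\xi_l\e_l\o_l}\mathrm{Re}\big(e^{\ii\xi_lS_l}\su_l\big),\qquad w_*=\sum_{l=0}^{d_0}\frac1{\o_l}\mathrm{Re}\big(e^{\ii\xi_lS_l}\sw_l\big).
\]
Since $\pa_\mu S_l$ contains the factor $\e_ls$, layer $l$ contributes $O(\e_l\o_l^{-4})$ to each expression in \eqref{small}.

It remains to prove \eqref{I}. Fix $y$. If $|\bc(t_0,y,\m)|\le\e_0$, then $\chi_0=1$ at $(t_0,y,\m)$ by \eqref{nondeg}. Otherwise $|c_l(t_0,y,\m)|\ge2\o_l$ for some $l\ge1$, and $\chi_l=1$ there. In either case we have selected a layer $l$.

Consider the times for which $s=(t-t_0)/\e_l\in[1,2]$. At these times the layers $l'>l$ are smaller than any power of $\tau$, and the layers $l'<l$ contribute $O(\o_l^{-1})$ to $\pa_yu_*$. Along the characteristic, $\xi_lS_l$ varies by $O(\e_l)$, and the dependence of $\chi_l\sm_l$ on $(a,y,\mu)$ accounts for an error $O(\e_l\o_l^{-2})$. Hence, for some constant $\vartheta$,
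\[
|\pa_yu_*(t,Y_t,\nu_t)|=\frac1{\e_l\o_l}\Big(\big|\mathrm{Re}(e^{\ii\vartheta}\sm_l(s))\big|+O(\e_l^{1/2})\Big),
\]
where the parameters of $\sm_l$ are frozen at the initial point. Now $\int_1^2|\mathrm{Re}(e^{\ii\vartheta}\sm_l)|^2ds\ge c\,\o_l$. For $l=0$ this is Lemma \ref{lem-Airy}. For $l\ge1$ it holds because $\mathrm{Re}\,\lambda=|\mathrm{Im}\,\lambda|\in[\o_l^{1/2},C]$. We conclude that $I(y)\ge\o_l^{-2}(c\,\o_l-C\e_l)$, with a smaller $c$, and \eqref{I} follows.
\end{proof}

\section{Two approximate solutions}\label{sec-approx}

We now construct two pairs that solve the same equation up to a very small error, but give the minor players different incentives in one Fourier mode. Put $m_0=3k+8$ and $b=(m_0+8)(N+1)$.

\begin{prop}\label{prop-approx}
For every $M$ there are integers $n,n_2$ and a constant $c>0$ with the following property. For all small $\tau$ there are smooth pairs $\bV_-,\bV_+$ on $[t_0,T]$, with $V^1_\pm$ of degree at most $n_2$ in $x$, such that:

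\noindent{\rm(i)} $\|\bV_\pm-\bar\bV\|_{m_0}\le\tau^{m_0}$;

\noindent{\rm(ii)} $\|\cE_0(\bV_+)-\cE_0(\bV_-)\|_{m_0}+\|\bV_+(T)-\bV_-(T)\|_{m_0}\le\tau^M$;

\noindent{\rm(iii)} for all $y$,
\[
\la V^1_-(t_0,y,\cdot,\m)\cos nx_1,\m\ra=0,\qquad\la V^1_+(t_0,y,\cdot,\m)\cos nx_1,\m\ra\le-c\,\tau^{2b}.
\]
\end{prop}

\begin{proof}
Let $M'$ be large, and take $\bU_*$ from Lemma \ref{lem-mode} with accuracy $M'$. Let $n_1\ge\bar n$ be at least twice the degree of $w_*$, and choose $n>n_1+5N\bar n$. Define
\[
\bR=(0,R),\qquad R=(t-t_0)\,u_*\cos nx_1,\qquad\bV_-=\bar\bV+\tau^b\bR.
\]
The role of $R$ is to make the minor players sensitive to the oscillating drift $-\pa_yu_*$.

Put $\bU_1=\bU_*+\bR$. By Lemma \ref{lem-inverse} and \eqref{class} we find successively $\bU_m\in\tau^{-(3m-2)N}\sA$, for $2\le m\le M'$, such that up to errors $O(\tau^{M'})$
\[
\cL\bU_2=-\cQ(\bU_*,\bU_*)-2\cQ(\bU_*,\bR),\qquad\cL\bU_m=-\sum_{m'=1}^{m-1}\cQ(\bU_{m'},\bU_{m-m'})\quad(m\ge3).
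\]
Let $\bV_+=\bar\bV+\sum_{m=1}^{M'}\tau^{mb}\bU_m$. Then $\bV_\pm-\bar\bV\in\tau^{b-N}\sA$. This gives (i) and the bound on the terminal values in (ii). The difference $\cE_0(\bV_+)-\cE_0(\bV_-)$ belongs to $\sA$ and is $O(\tau^{M'})$ in the supremum norm. By \eqref{class} and Lemma \ref{lem-interp}, (ii) holds if $M'$ is large enough in terms of $M$, $m_0$ and $N$.

We turn to (iii). The first claim holds because $R(t_0)=0$ and $n>\bar n$. For the second, note that $\bar V^1$ and $w_*$ have degree less than $n$, and that the terms with $m\ge3$ are $O(\tau^{3b-7N})=o(\tau^{2b})$. So it suffices to study the second component $w_2$ of $\bU_2$. Its equation reads
\begin{multline*}
Dw_2+\tfrac12\Delta_xw_2-\pa_x\bar V^1\cdot\pa_xw_2\\
=(t-t_0)|\pa_yu_*|^2\cos nx_1+\pa_xw_*\cdot\pa_xR+\la\pa_\mu R,\pa_xw_*\ra_\mu+L+O(\tau).
\end{multline*}
The term $L$ collects $\pa_y\bar V^1\cdot\pa_yu_2$, $\la\pa_\mu\bar V^1,\pa_xw_2\ra_\mu$, $\la\pa_\mu w_*,\pa_xR\ra_\mu$ and the second component of $-\cQ(\bU_*,\bU_*)$. It is $O(\tau^{-5N})$ and has degree at most $n_1$ in $x$.

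Evaluate this equation along the characteristic issued from $(t_0,y,\m)$. Test it against the solution $\varrho$ of \eqref{FP} with the drift $-\pa_x\bar V^1$ and the initial value $\varrho_{t_0}=\cos(nx_1)\,\m$. The left side becomes $\frac{d}{dt}\la w_2,\varrho_t\ra$. By Lemma \ref{lem-FP}(ii) and the choice of $n$, we have $\la\cos nx_1,\varrho_t\ra=\frac12+O(\tau)$ and $\la L,\varrho_t\ra=O(1)$. By \eqref{small}, the second and third terms on the right have time integral $o(1)$. As $w_2(T)$ is negligible,
\[
\la w_2(t_0,y,\cdot,\m)\cos nx_1,\m\ra=-\big(\tfrac12+O(\tau)\big)I(y)+o(1),
\]
uniformly in $y$. Now use \eqref{I}.
\end{proof}

\section{Proof of the main results}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-dense}]
Choose $k\ge3$ such that $\cO$ contains all smooth data in some $\cC^k$ ball. By Section \ref{sec-lin} we may assume that the center $\cD$ of the ball has $F^1,G^1$ polynomial in $x$ and satisfies \eqref{nondeg}. Put
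\[
h=\tau^{2b+1},\qquad\theta=h^{2k+3},
\]
and choose $M$ such that $\tau^M\le(\theta h^2)^{k+1}$. Let $\bV_\pm,n,n_2$ be given by Proposition \ref{prop-approx}. Choose an integer $J$ with $\tau^J\le\tau\theta h$, and then $n'>Jn_2$. None of $M,n,n_2,J,n'$ depends on $\tau$.

For each small $\tau$, choose $\sigma_0$ such that $\sigma_0^2\le\tau^{k+1}$ and such that, for all $\sigma\le\sigma_0$,
\[
\bd:=\cE_\sigma(\bV_+)-\cE_\sigma(\bV_-)\quad\text{satisfies}\quad\|\bd\|_{m_0}\le2\tau^M.
\]
Fix $\sigma\in(0,\sigma_0]$. The constants in Steps 1--3 do not depend on $\tau$ or $\sigma$.

\medskip
\emph{Step 1: a correction near the initial time.} We construct a smooth pair $\Pi=(\Pi^0,\Pi^1)$, vanishing for $t\ge t_0+2h$, such that
\[
\bd':=\cE_\sigma(\bV_++\Pi)-\cE_\sigma(\bV_-)
\]
vanishes to infinite order at $t=t_0$. Prescribe $\Pi(t_0)=\Pi_0:=(0,-\theta\cos n'x_1)$. The requirement on $\bd'$ then determines all Taylor coefficients $\Pi_j$ of $\Pi$ at $t_0$ recursively. Each step of the recursion uses two derivatives in the other variables. Since $\|\bV_+\|_{m_0}\le C$ and $\|\bd\|_{m_0}\le2\theta$, we get $\|\Pi_j\|_{k+2}\le C\theta$ for $j\le k+2$.

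As in Borel's lemma, put
\[
\Pi=\sum_{j\ge0}\chi\Big(\frac{t-t_0}{h_j}\Big)(t-t_0)^j\Pi_j.
\]
We take $h_j=h$ for $j\le k+2$. For larger $j$ we take $h_j\le h$ so small that the $j$th term has $\cC^{j-1}$ norm at most $2^{-j}\theta h$. Then $\Pi$ is smooth, $\bd'=\bd$ for $t\ge t_0+2h$, and
\begin{equation}\label{Pi}
\|\bd'\|_k\le C\theta h^{-k-2},\qquad\pa_x\Pi^1=\chi\Big(\frac{t-t_0}h\Big)\pa_x\Pi_0^1+O(\theta h).
\end{equation}
By definition, $\bV_-$ and $\bV_++\Pi$ are smooth solutions of \eqref{master} on $[t_0,T]$ for the data
\[
\cD_-:=\big(-\cE_\sigma(\bV_-),\ \bV_-(T)\big),\qquad\cD_+:=\big(-\cE_\sigma(\bV_++\Pi),\ \bV_+(T)\big).
\]
Both are bounded in $\cC^1$. So for small $\tau$, Proposition \ref{prop-stab}(i) provides equilibria at $(t_0,y_0,\m)$ for these two games. Let $\nu^-$ and $\nu^+$ be their flows.

\medskip
\emph{Step 2: the flows are separated along every path.} Let $Z=\la\cos nx_1,\mu\ra$ and $Z'=\la\cos n'x_1,\mu\ra$. Put $\gamma_1=c\,\tau^{2b}/5$, with $c$ from Proposition \ref{prop-approx}, and $\gamma_2=\theta h/20$. We claim that, for every continuous path $Y$,
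\begin{align}
Z(\nu^-_t)&\le\tfrac12\gamma_1(t-t_0),&Z(\nu^+_t)&\ge4\gamma_1(t-t_0),&&t_0\le t\le t_0+3h,\label{sep1}\\
Z'(\nu^-_t)&\le\tfrac12\gamma_2,&Z'(\nu^+_t)&\ge4\gamma_2,&&t_0+2h\le t\le T.\label{sep2}
\end{align}

For \eqref{sep1}, let $\phi=\cos nx_1$ and $\Gamma_\pm(t,y,\mu)=\la\frac12\Delta\phi-\pa_xV^1_\pm\cdot\pa_x\phi,\mu\ra$. By \eqref{Pi}, $\frac d{dt}Z(\nu^\pm_t)=\Gamma_\pm(t,Y_t,\nu^\pm_t)+O(\theta)$. The functions $\Gamma_\pm$ are bounded in $\cC^2$. The chain rule with $y$ frozen therefore gives, for $t\le t_0+3h$,
\[
\Gamma_\pm(t,y,\nu^\pm_t)=\Gamma_\pm(t_0,y,\m)+O(h)=-n^2\la V^1_\pm(t_0,y,\cdot,\m)\phi,\m\ra+O(h),
\]
uniformly in $y$. Since $h=o(\tau^{2b})$, \eqref{sep1} follows from Proposition \ref{prop-approx}(iii).

For \eqref{sep2}, Lemma \ref{lem-FP}(ii) gives $Z'(\nu^-_t)=O(\tau^J)=o(\gamma_2)$. Let $\tilde\nu$ solve \eqref{FP} from $\m$ with the drift $-\pa_xV^1_+(t,Y_t,\cdot,\nu_t^+)$. For the same reason $Z'(\tilde\nu_t)=o(\gamma_2)$. The drifts of $\nu^+$ and $\tilde\nu$ differ by $-\pa_x\Pi^1$. Integrating the inequality of Lemma \ref{lem-FP}(i) in time, we obtain
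\[
\int_{t_0}^T\|\nu^+_t-\tilde\nu_t\|_\TV\,dt\le C\sqrt\tau\,\theta h.
\]
Let $\phi'=\cos n'x_1$. For $t\ge t_0+2h$, the two Fokker-Planck equations and \eqref{Pi} give
\[
Z'(\nu^+_t)-Z'(\tilde\nu_t)=\theta\int_{t_0}^{t_0+2h}\chi\Big(\frac{r-t_0}h\Big)\la|\pa_x\phi'|^2,\nu^+_r\ra\,dr+O(\sqrt\tau\,\theta h).
\]
As $\la|\pa_x\phi'|^2,\nu^+_r\ra=\frac12n'^2+O(\tau)$, the right side is at least $\theta h/4$. This proves \eqref{sep2}.

\medskip
\emph{Step 3: gluing.} Let $\psi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $t>t_0$ put $\psi_h(t)=\psi((t-t_0)/h-1)$ and
\[
\Theta(t,\mu)=\big(1-\psi_h(t)\big)\,\psi\Big(\frac{Z(\mu)}{\gamma_1(t-t_0)}\Big)+\psi_h(t)\,\psi\Big(\frac{Z'(\mu)}{\gamma_2}\Big).
\]
Denote the two summands by $\Theta_1$ and $\Theta_2$. By Step 2, $\Theta=0$ along $\nu^-$ and $\Theta=1$ along $\nu^+$. Define on $[t_0,T]$
\[
\tilde\cD:=\cD_-+\Theta\,(\cD_+-\cD_-),
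\]
where $\Theta$ is evaluated at $t=T$ in the terminal costs.

The running costs of $\cD_+-\cD_-$ equal $-\bd'$. A derivative of order $m$ of $\Theta_1$ is $O((\gamma_1(t-t_0))^{-m})$. Since $\bd'$ is flat at $t_0$, the product $\Theta_1\bd'$ is smooth and flat at $t_0$. By Taylor's formula, \eqref{Pi} and $\gamma_1\ge h$,
\[
\|\Theta_1\bd'\|_k\le C\gamma_1^{-k}\|\bd'\|_k\le C\theta h^{-2k-2}=Ch.
\]
On the support of $\Theta_2$ we have $\bd'=\bd$, so that $\|\Theta_2\bd'\|_k\le C(\gamma_2h)^{-k}\tau^M\le C\tau$. The terminal costs satisfy the same bound, by Proposition \ref{prop-approx}(ii). We extend $\Theta\bd'$ by zero to $t\le t_0$.

By \eqref{back} and Proposition \ref{prop-approx}(i), $\|\cD_--\cD\|_k\le C\tau^{k+1}$ on $[t_0,T]$. We extend this difference to $[0,T]$ by Seeley's operator \cite{Seeley} in the time variable. That operator extends smooth functions from a half line by a series of reflections and is bounded in every $\cC^k$. Rescaled to an interval of length $\tau$, it has norm at most $C\tau^{-k}$. We obtain $\tilde\cD\in\sD$ with $\|\tilde\cD-\cD\|_k\le C\tau$.

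Now fix $\tau<\delta$ so small that all the preceding estimates hold and $\tilde\cD\in\cO$. We also require $\tau\le\tau_1$ for $\cD_\pm$ and for all data near $\tilde\cD$.

The data $\tilde\cD$ agree with $\cD_\pm$ along $(t,Y_t,\nu^\pm_t)$. Hence the equilibria of $\cD_-$ and $\cD_+$ are both equilibria of $\tilde\cD$. By \eqref{sep2} their terminal distributions differ on every path.

\medskip
\emph{Step 4: openness.} Let $\mathcal W\in\sD$ be small in $\cC^3$. By Proposition \ref{prop-stab}(ii), for every $y_0$ the games $\cD_\pm+\mathcal W$ have equilibria whose strategies and flows $\hat\nu^\pm$ are $\eta_0$-close to the previous ones. Here $\eta_0$ is as small as we wish. By \eqref{FP},
\[
|Z(\hat\nu^\pm_t)-Z(\nu^\pm_t)|+|Z'(\hat\nu^\pm_t)-Z'(\nu^\pm_t)|\le C\eta_0(t-t_0).
\]
For small $\eta_0$, the margins in \eqref{sep1} and \eqref{sep2} ensure that $\Theta=0$ along $\hat\nu^-$ and $\Theta=1$ along $\hat\nu^+$. Both are therefore equilibrium flows of $\tilde\cD+\mathcal W$, and $Z'(\hat\nu^-_T)<Z'(\hat\nu^+_T)$ almost surely.

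This proves (i) on a neighborhood $\cO_\sigma\subset\cO$ of $\tilde\cD$. Statement (ii) follows from (i) and Proposition \ref{prop-stab}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
For $n\ge1$, let $\mathcal U_n$ be the union of all open subsets of $\sD$ on which (i) and (ii) of Theorem \ref{thm-dense} hold for some $\sigma<1/n$ and some $t_0>T-1/n$. This set is open, and it is dense by Theorem \ref{thm-dense}. By Baire's theorem $\bigcap_n\mathcal U_n$ is a dense $G_\delta$ set, and its elements have the stated property.
\end{proof}

\end{document}
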